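# Complete Einstein–Weyl four-manifolds and Bianchi metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a universal local estimate for four-dimensional Einstein–Weyl structures, with no assumption of symmetry or of bounded curvature. It implies that a complete structure with constant non-zero conformal scalar curvature is Einstein or compact. In particular its Weyl form is dual to a Killing vector. The same holds for zero scalar curvature when the Weyl form is co-exact. We then treat all nine Bianchi types: a non-closed structure that is complete in the preferred Gauduchon gauge is compact, of type IX, diagonal and conformally Kähler. Bonneau had asserted the Killing, diagonal and Kähler properties locally for the types VI₀, VII₀, VIII and IX. We show that this local assertion fails for each of these types, so a global hypothesis is necessary.

## 1. Introduction

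Einstein–Weyl geometry is the conformally invariant extension of Einstein geometry (see [4] for a survey). Most of its rigidity theorems concern compact manifolds, where the following facts are classical.

- The conformal class contains a metric, unique up to homothety, for which the Weyl form $\gamma$ is co-closed [5]. This is the Gauduchon gauge.
- In that gauge the Einstein–Weyl equations have two consequences:
  - $\gamma$ is dual to a Killing vector [6];
  - in dimension four, the conformal scalar curvature $S$ is constant, and it is positive unless $\gamma$ is closed [7, 8].

Bonneau [1] proposed to replace compactness by symmetry. His main theorem concerns the Bianchi types VI₀, VII₀, VIII and IX. It states that, in a preferred Gauduchon gauge, $\gamma$ is Killing and the metric is diagonal and either conformally Kähler or conformally Einstein. He used it to list the complete class A solutions [2], and later extended the Killing assertion to higher dimensions [3]. Compact structures with a large symmetry group were classified in [9]. For non-compact manifolds without symmetry, the closest results we know are the Myers-type theorems for $\mathrm{Ric}+\mathcal L_Vg$, such as [11, 12], which assume a bound on the vector field $V$.

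We show here that completeness can replace compactness, with no symmetry and no bound on $\gamma$. The main result is the estimate

$$|\gamma(p)|^2\le C\rho^{-2},\qquad S\le C\rho^{-2},$$

where $C$ is a universal constant. It holds in any gauge where $S$ is a non-zero constant, whenever the closed ball of radius $\rho$ about $p$ is compact and contains a point at distance $\rho$ from $p$. It also holds for $S=0$ if $\gamma$ is co-exact.

The plan is as follows. Section 2 sets up the equations and shows that the local theorem of [1] is false for each of its four types (Theorem 1). Section 3 proves the estimate (Theorem 2) and extends the compact results to complete manifolds (Theorem 3). Section 4 returns to Bianchi metrics and obtains Bonneau's conclusions for complete structures of all nine types (Theorem 4). The comparison geometry that we need is proved in the appendix.

## 2. Einstein–Weyl structures, gauges and Bianchi metrics

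### 2.1 The geometrical framework

Throughout, $(M,g)$ is a connected smooth Riemannian four-manifold without boundary. One-forms are identified with vector fields, and $\Delta=\nabla^\mu\nabla_\mu$.

A Weyl structure is a torsion-free connection $D$ with $Dg=\gamma\otimes g$. A change of gauge replaces $(g,\gamma)$ by $(e^\varphi g,\gamma+d\varphi)$, and the conformal scalar curvature $S$ by $e^{-\varphi}S$. We put

$$f=|\gamma|^2,\qquad \Theta_{\mu\nu}=\nabla_{(\mu}\gamma_{\nu)},\qquad F_{\mu\nu}=\nabla_\mu\gamma_\nu-\nabla_\nu\gamma_\mu .$$

The structure is *closed* if $F=0$. With the conventions of [1], the Einstein–Weyl equations are

$$\mathrm{Ric}+\Theta+\tfrac12\gamma\otimes\gamma=\left(\tfrac14S-\tfrac12\operatorname{div}\gamma+\tfrac12f\right)g. \tag{1}$$

The scalar curvature of $g$ is therefore $S-3\operatorname{div}\gamma+\frac32f$. We take divergences on the first index. The divergence of (1) and its contraction with $\gamma$ give

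$$\begin{aligned}\operatorname{div}\Theta+\Theta(\gamma)&=d\operatorname{div}\gamma-\tfrac12(\operatorname{div}\gamma)\gamma-\tfrac14dS,\\ \mathrm{Ric}(\gamma)+\Theta(\gamma)&=\left(\tfrac14S-\tfrac12\operatorname{div}\gamma\right)\gamma .\end{aligned}\tag{2}$$

The Ricci identity reads $\operatorname{div}\Theta=\frac12\operatorname{div}F+d\operatorname{div}\gamma+\mathrm{Ric}(\gamma)$. Combining it with (2), we recover a known identity (see [10]):

$$\operatorname{div}F=-\tfrac12(dS+S\gamma). \tag{3}$$

### 2.2 The normal gauges

A gauge is *Gauduchon* if $\operatorname{div}\gamma=0$. We call it *normal* if $S$ is constant and $\gamma$ is co-exact, that is, $\gamma=\operatorname{div}B$ for a smooth two-form $B$. Every normal gauge is Gauduchon.

**Lemma 1.** *A gauge in which $S$ is a non-zero constant is normal. In particular, if $S$ has no zero, the gauge $|S|g$ is normal. If $H^1_c(M;\mathbb R)=0$, every Gauduchon gauge with constant $S$ is normal.*

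*Proof.* In the first case (3) gives $\gamma=\operatorname{div}(-2F/S)$. In the last case, $*\gamma$ is a closed three-form with values in the orientation bundle, and it is exact by Poincaré duality. Q.E.D.

Consider now any Gauduchon gauge with constant $S$. By (2) and (3),

$$\operatorname{div}\Theta+\Theta(\gamma)=0,\qquad \Delta\gamma=\operatorname{div}F+\mathrm{Ric}(\gamma)=-\tfrac14S\gamma-\Theta(\gamma). \tag{4}$$

Since $2\Theta(\gamma,\gamma)=\langle\gamma,\nabla f\rangle$, it follows that

$$\Delta f+\langle\gamma,\nabla f\rangle=2|\nabla\gamma|^2-\tfrac12Sf. \tag{5}$$

Along a geodesic $c$, let $\gamma^\perp$ be the part of $\gamma$ orthogonal to $\dot c$. Equation (1) gives

$$\mathrm{Ric}(\dot c,\dot c)=\left(\tfrac14S+\tfrac12|\gamma^\perp|^2\right)|\dot c|^2-\frac{d}{dt}\gamma(\dot c). \tag{6}$$

Suppose that $c$ is minimizing, with unit speed and length $\ell$, and put $a=\gamma(\dot c)$. The second variation of length yields

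$$\int_0^\ell\sin^2\frac{\pi t}{\ell}\left(\tfrac14S+\tfrac12|\gamma^\perp|^2-\dot a\right)dt\le\frac{3\pi^2}{2\ell}. \tag{7}$$

Integrating the last term by parts, we get the Myers-type bound (compare [11])

$$S\ell^2\le12\pi^2+16\,\ell\,\max_c|\gamma|. \tag{8}$$

### 2.3 The equations for Bianchi metrics

A *Bianchi structure* is a pair $(g,\gamma)$ invariant under a proper action of a connected three-dimensional Lie group $G$ with three-dimensional principal orbits. It is of class A if $G$ is unimodular, and of class B otherwise. Near a principal orbit we have, locally,

$$g=dT^2+h_{ij}(T)\sigma^i\sigma^j,\qquad\gamma=\gamma_0(T)\,dT+\gamma_i(T)\sigma^i,$$

where the $\sigma^i$ are left-invariant one-forms. A conformal factor depending only on $T$ achieves $\gamma_0=0$, which is the gauge used in [1].

Work in this gauge, write $Z$ for the left-hand side of (1), and let a prime denote $d/dT$. Then (see [1, §2])

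$$\begin{aligned}Z_{00}&=-\tfrac12h^{ij}h''_{ij}+Q_0,\\ Z_{0i}&=\tfrac12h_{ij}(\gamma^j)'+\mathrm{Ric}_{0i},\\ Z_{ij}&=-\tfrac12h''_{ij}+Q_{ij}+\mathrm{Ric}^{(3)}_{ij}+\Theta_{ij}+\tfrac12\gamma_i\gamma_j .\end{aligned}\tag{9}$$

Here $Q_0$ and $Q_{ij}$ are quadratic in $h'$, and $\mathrm{Ric}_{0i}$ is linear in $h'$, with coefficients depending on $h$. The Ricci tensor $\mathrm{Ric}^{(3)}$ of the orbit and $\Theta_{ij}=\frac12(\mathcal L_\gamma h)_{ij}$ contain no $T$-derivatives.

**Lemma 2.** *In the gauge $\gamma_0=0$, arbitrary initial values $h(0)>0$, $h'(0)$ and $\gamma^i(0)$ determine a unique local Einstein–Weyl structure. In class A this gauge is Gauduchon and $S$ is constant.*

*Proof.* The Einstein–Weyl condition says that $Z$ is a multiple of $g$, that is, $Z_{0i}=0$ and $Z_{ij}=Z_{00}h_{ij}$. The first equation determines $(\gamma^i)'$. The second determines $h''-(\operatorname{tr}_hh'')h$, and hence $h''$, because $X\mapsto X-(\operatorname{tr}_hX)h$ is invertible in dimension three. We thus have a regular system of ordinary differential equations, with no constraint on the initial values.

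The second assertion is due to Bonneau [1], and can be seen as follows. In class A, invariant vector fields tangent to the orbits are divergence-free. This applies to $\gamma$ and to $F^{\mu\nu}\partial_\nu T$, so the $T$-component of (3) gives $S'=0$. Q.E.D.

### 2.4 Non-diagonal local solutions

Take $G$ simply connected, and choose a basis of its Lie algebra with $[e_2,e_3]=\lambda_1e_1$ and cyclic permutations. Declare this basis orthonormal for $h(0)$. Then $\mathrm{Ric}^{(3)}$ is diagonal, with entries $\frac12\left(\lambda_1^2-(\lambda_2-\lambda_3)^2\right)$ and cyclic permutations [19]. We make the following choices.

| Type | $(\lambda_1,\lambda_2,\lambda_3)$ | Eigenvalues of $2\,\mathrm{Ric}^{(3)}$ |
|---|---|---|
| VI₀ | $(1,-2,0)$ | $-3,\ 3,\ -9$ |
| VII₀ | $(1,2,0)$ | $-3,\ 3,\ -1$ |
| VIII | $(1,2,-4)$ | $-35,\ -21,\ 15$ |
| IX | $(1,2,4)$ | $-3,\ -5,\ 15$ |

Apply Lemma 2 with $h'(0)=0$ and $\gamma(0)=\epsilon e_1$, where $\epsilon\ne0$ is small. At $T=0$, a direct computation and (9) give

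$$F_{23}=-\epsilon\ne0,\qquad h''_{23}=2\Theta_{23}=\epsilon(\lambda_2-\lambda_3)\ne0 .$$

So the structure is not closed and $\gamma$ is not Killing. Three further properties follow.

- *The metric is not diagonal.* The $\lambda_i$ are distinct, so the $e_i$ give the only axes in which both $h(0)$ and the structure constants are diagonal. In these axes $h_{23}\not\equiv0$.

- *It is not conformally Kähler.* The orbit $T=0$ is totally geodesic. By the Codazzi and Gauss equations, the Weyl tensor there has $W_{0ijk}=0$, and $W_{0i0j}$ is, up to sign, the trace-free part of
$$\mathrm{Ric}^{(3)}_{ij}+\tfrac12\Theta_{ij}+\tfrac14\gamma_i\gamma_j .$$
Hence $W^+$ and $W^-$ each have three distinct eigenvalues for small $\epsilon$. For a conformally Kähler metric, one of them has a repeated eigenvalue [20].

- *It is not conformally Einstein.* Suppose $e^\varphi g$ is Einstein near a point with $T=0$. Its Weyl tensor is divergence-free, which means
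$$\nabla^\mu W_{\mu\nu\alpha\beta}+\tfrac12(\nabla^\mu\varphi)\,W_{\mu\nu\alpha\beta}=0 .$$
In dimension four, $W_{\mu\alpha\beta\lambda}W_\nu{}^{\alpha\beta\lambda}=\frac14|W|^2g_{\mu\nu}$. As $W\ne0$, these two relations express $d\varphi$ as a one-form built from $g$ alone. That form is invariant under $G$. It is also invariant under the automorphism $(e_1,e_2,e_3)\mapsto(e_1,-e_2,-e_3)$, which preserves the initial values and hence the solution. So $d\varphi=\varphi_0(T)\,dT+\varphi_1(T)\sigma^1$, and $\varphi_1=0$ because $d\sigma^1\neq0$. At $T=0$ the Einstein equation for $e^\varphi g$ then requires $\mathrm{Ric}_{23}=0$, whereas (1) gives $\mathrm{Ric}_{23}=-\Theta_{23}\ne0$.

We have proved:

**Theorem 1.** *For each of the types VI₀, VII₀, VIII and IX there are non-closed local Einstein–Weyl structures that are not diagonal, not conformally Kähler and not conformally Einstein, and whose Weyl form is not Killing in the gauge $\gamma_0=0$.*

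This contradicts Theorem 2 of [1] and the Killing assertion in Theorem 1 of [3]. The discrepancy lies in the $T$-component of the first equation (4), which reads

$$\gamma_i(\gamma^i)'=h'_{ij}\Theta^{ij}.$$

In [1] the right-hand side appears as zero, and Lemma 4 of that paper depends on this. By our Lemma 2, it can take any value once $\Theta_{ij}\ne0$. The integration of the diagonal case in [1, §2.4] is not affected. For type IX one may also compare Hitchin's $SU(2)$-invariant hypercomplex structures [23], which are Einstein–Weyl with $S=0$.

## 3. Complete Einstein–Weyl structures without symmetry

Call $\rho>0$ an *admissible radius* at $p$ if the closed ball $\bar B(p,\rho)$ is compact and contains a point at distance exactly $\rho$ from $p$. If $d(p,x)<\rho$, every radius up to $\rho-d(p,x)$ is then admissible at $x$.

We shall bound $\rho|\gamma(p)|$ by contradiction. If this quantity were very large, $\gamma$ would be almost parallel on a long region near a suitable point. Long geodesics there must nearly follow $\gamma$, and this turns out to be incompatible with co-exactness.

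### 3.1 Regions where the Weyl form is almost maximal

A *critical sequence* is a sequence $(M_k,g_k,\gamma_k,q_k)$ of pointed Einstein–Weyl manifolds in normal gauge, with admissible radii $R_k\to\infty$ at $q_k$, such that

$$m_k:=f_k(q_k)>0,\qquad\max(m_k,|S_k|)=1,\qquad f_k\le(1+\varepsilon_k)m_k\ \text{ on }B(q_k,R_k),$$

where $0<\varepsilon_k\le1$ and $\varepsilon_k\to0$.

We drop the index $k$, and all limits refer to $k\to\infty$. Write $B_R=B(q,R)$, and let $\mu$ be the volume measure normalised by $\mu(B_1)=1$. For almost every pair $x,y\in B_R$ there is a unique minimizing geodesic $c_{xy}:[0,1]\to B_{2R}$ from $x$ to $y$, of constant speed.

We have $|\gamma|\le2$ and $|S|\le1$ on $B_{R_k}$. The appendix deduces the following bounds for each fixed $R\ge1$ and all large $k$, with constants independent of $k$:

$$\mu(B_R)\le C_R,\qquad\mu(B(x,s))\ge C_R^{-1}s^4\quad(x\in B_R,\ 0<s\le1), \tag{10}$$

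$$\iint_{B_R\times B_R}\xi(c_{xy}(\tau))\,d\mu(x)\,d\mu(y)\le C_R\int_{B_{2R}}\xi\,d\mu\qquad(\xi\ge0,\ 0\le\tau\le1). \tag{11}$$

The second bound is a form of the Cheeger–Colding segment inequality [15].

**Lemma 3.** *Along a critical sequence, $S\to0$ and, for every fixed $R$,*

$$\int_{B_R}\big(|1-f|+|\nabla\gamma|\big)\,d\mu\to0 .$$

*Proof.* Write $S=S_+-S_-$ with $S_\pm=\max(\pm S,0)$. Applying (8) to a minimizing geodesic of length $R_k$ from $q$ shows that $S_+\to0$. Set

$$w=1+\varepsilon-\frac fm,\qquad\delta=\varepsilon+S_+,\qquad\xi=\frac1m\left(2|\nabla\gamma|^2+\tfrac12S_-f\right).$$

Then $0\le w\le2$, $w(q)\le\delta$ and $\delta\to0$. Equation (5) gives

$$\Delta w\le2|\nabla w|+\delta-\xi. \tag{12}$$

*Step 1: $w$ is of order $\delta$ on a set of definite measure.* We use Cabré's contact-set method [16], in the form given in [17].

Put $v=w/\delta$. For $y\in\bar B_1$, minimise $v(x)+\frac12d(x,y)^2$ over $x\in\bar B_3$. Let $A$ be the compact set of all minimisers as $y$ varies. Comparison with $x=q$ shows that a minimiser satisfies $v(x)\le\frac32$ and $d(x,y)\le\sqrt3$. In particular it lies in the open ball $B_3$.

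A minimizing geodesic $c:[0,1]\to M$ from $x$ to $y$ minimises $v(c(0))+\frac12\int|\dot c|^2$ among nearby paths ending at $y$. The first variation gives $\dot c(0)=\nabla v(x)$. Hence $y=\Psi_1(x)$, where $\Psi_\tau(x)=\exp_x(\tau\nabla v(x))$. Moreover $|\nabla v(x)|<2$, so $\Delta v(x)\le5$ by (12).

The second variation is non-negative. So no non-trivial Jacobi field with $\dot Y(0)=\nabla_{Y(0)}\nabla v$ vanishes before $\tau=1$, and $j(\tau)=\det d\Psi_\tau(x)$ is positive on $[0,1)$. The Riccati equation and (6) give

$$\frac{d^2}{d\tau^2}\log j\le-\mathrm{Ric}(\dot c,\dot c)\le1+\frac d{d\tau}\gamma(\dot c),\qquad\frac{d}{d\tau}\log j\,\Big|_{\tau=0}=\Delta v(x)\le5 .$$

Since $|\gamma(\dot c)|\le4$, we get $\frac d{d\tau}\log j\le14$, so $0\le j(1)\le e^{14}$. As $\Psi_1(A)\supset B_1$, the area formula gives $\mu(A)\ge e^{-14}$.

*Step 2: $w$ is small on average.* Following Moser [18], put $u=\log(1+v)$. Inequality (12) implies

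$$\tfrac12|\nabla u|^2+\frac{\xi}{w+\delta}\le3-\Delta u .$$

Multiply by $\chi^2$, where $\chi$ is a 1-Lipschitz cut-off function equal to 1 on $B_{2R}$ and to 0 outside $B_{2R+1}$. After an integration by parts, (10) gives

$$\int_{B_{2R}}\left(\tfrac14|\nabla u|^2+\frac{\xi}{w+\delta}\right)d\mu\le\int\left(3\chi^2+4|\nabla\chi|^2\right)d\mu\le C_R. \tag{13}$$

Take $R\ge3$. By (11) applied to $|\nabla u|$, the integral of $|u(x)-u(y)|$ over $B_R\times B_R$ is bounded. Since $u\le\log\frac52$ on $A$, Step 1 shows that $\int_{B_R}u\,d\mu$ is bounded.

By concavity of the logarithm, $w\le2u/\log(1+2/\delta)$. Hence $\int_{B_R}w\,d\mu\to0$, so $\int_{B_R}|1-f/m|\,d\mu\to0$. The Cauchy–Schwarz inequality and (13) then give $\int_{B_R}\sqrt\xi\,d\mu\to0$.

From the definition of $\xi$ we conclude that $S_-\to0$ and $\int_{B_R}|\nabla\gamma|\,d\mu\to0$. Finally, $S\to0$ forces $m=1$ for large $k$. Q.E.D.

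### 3.2 The flux obstruction

**Lemma 4.** *No critical sequence exists.*

*Proof.* Suppose that one exists, and fix $R=205$. For $x,y\in B_{2R}$, let $E(x,y)$ be the least value of $\int|\nabla\gamma|\,ds$ over the minimizing geodesics from $x$ to $y$. Define

$$\bar E(x)=\int_{B_{2R}}E(x,y)\,d\mu(y),\qquad\Phi(x,y)=|1-f(x)|+E(x,y)+\int_0^1\bar E(c_{xy}(\tau))\,d\tau .$$

Lemma 3 and (11) give $\int_{B_{2R}}\bar E\,d\mu\to0$. A second use of (11) gives $\iint_{B_R\times B_R}\Phi\to0$.

Choose $\eta\to0$ with $\iint\Phi=o(\eta)$. Call $(x,y)\in B_R\times B_R$ *good* if $y$ is not in the cut locus of $x$ and $\Phi(x,y)\le\eta$. The measure of the set of pairs that are not good tends to zero. From now on $k$ is large.

*Step 1: long good geodesics follow $\gamma$.* Let $(x,y)$ be good, with $\ell=d(x,y)\ge100$. Along $c_{xy}$, each of $|\gamma|$, $|\gamma^\perp|$ and $a$ has total variation at most $\eta$. Since $S\to0$, inequality (7) gives

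$$\min|\gamma^\perp|^2\le\frac{6\pi^2}{\ell^2}+o(1).$$

Hence $|\gamma^\perp|<0.08$ and $0.99<|a|<1.01$ along the whole geodesic. For one of its two orientations, the unit tangent is therefore everywhere within $\frac1{10}$ of $\gamma$. We call this orientation *aligned*.

*Step 2: there is an almost closed aligned path.* Choose $x\in B_1$ such that the set of $y\in B_R$ with $(x,y)$ not good has measure $o(1)$. Put $r=d(x,\cdot)$. Consider the points $y$ with $(x,y)$ good and $100.5<r(y)<102.5$. Call such a point *positive* if $c_{xy}$ is aligned, and *negative* otherwise. Then $\gamma(\nabla r)\ge0.9$ at positive points and $\gamma(\nabla r)\le-0.9$ at negative points.

Because $R_k$ is admissible, there is a point $y_0$ with $r(y_0)=101.5$. Let $U$ be its connected component in $\{101<r<102\}$. Take a smooth function $0\le\psi\le1$, compactly supported in $(101,102)$ and equal to 1 on $[101.25,101.75]$. Let $\alpha=\psi(r)\,dr$ on $U$, and $\alpha=0$ elsewhere.

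The form $\alpha$ has compact support and is locally the differential of a Lipschitz function. Write $\gamma=\operatorname{div}B$ and decompose $B$ with a partition of unity. Since $\operatorname{div}\operatorname{div}$ vanishes on two-forms, each piece contributes zero to $\int\langle\gamma,\alpha\rangle$. Thus

$$\int_U\psi(r)\,\gamma(\nabla r)\,d\mu=0. \tag{14}$$

By (10), $\int_U\psi(r)\,d\mu\ge\mu(B(y_0,\frac14))$ is bounded below. The points of $U$ that are neither positive nor negative have measure $o(1)$, and $|\gamma|\le2$. So (14) forces $U$ to contain points of both signs.

Again by (10), every point of $U$ lies at distance less than $\frac12$ from a positive or a negative point. The open $\frac12$-neighbourhoods of the positive set and of the negative set therefore cover $U$, and both meet $U$. As $U$ is connected, they intersect. We obtain a positive point $y_+$ and a negative point $y_-$ with $d(y_+,y_-)<1$.

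Define $\beta(\tau)=c_{xy_+}(2\tau)$ for $0\le\tau\le\frac12$, and $\beta(\tau)=c_{xy_-}(2-2\tau)$ for $\frac12<\tau\le1$. Both halves of $\beta$ are aligned, with speed between 201 and 205. The path begins and ends at $x$, and has a single jump, of size less than 1. By goodness,

$$\int_0^1\bar E(\beta(\tau))\,d\tau\le\eta. \tag{15}$$

*Step 3: comparison with aligned geodesics that do not return.* Choose $z$ with $d(q,z)=203$, and let $\mathcal C$ be the set of good pairs in $B_1\times B(z,1)$. By (10) its measure is bounded below. To each pair in $\mathcal C$ attach its geodesic $c:[0,1]\to M$, with the aligned orientation. Its speed also lies between 201 and 205. Therefore

$$|\dot c-203\gamma|\le23,\qquad|\dot\beta-203\gamma|\le23 .$$

Put $L(\tau)=d(\beta(\tau),c(\tau))$. One endpoint of $c$ is within distance 2 of $x$, and the other is farther than 201 from $x$. So $|L(1)-L(0)|\ge199$.

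On the other hand, $L$ is Lipschitz on each half of $[0,1]$. Consider an interior time at which $L$ is differentiable. If $L=0$ there, then $\dot L=0$. Otherwise the first variation formula gives

$$\dot L=\langle\dot c,n_1\rangle-\langle\dot\beta,n_0\rangle,$$

where $n_0$ and $n_1$ are the unit tangents at the ends of any minimizing geodesic from $\beta(\tau)$ to $c(\tau)$. For a geodesic realising $E$ we have $|\gamma(n_1)-\gamma(n_0)|\le E(\beta(\tau),c(\tau))$. Including the jump, we obtain

$$199\le1+46+203\int_0^1E(\beta(\tau),c(\tau))\,d\tau .$$

The integral thus exceeds $\frac12$ for every pair in $\mathcal C$.

Now integrate over $\mathcal C$. Apply (11) to the function $E(\beta(\tau),\cdot)$, at the times $\tau$ and $1-\tau$ so as to cover both orientations. With (15), this gives

$$\tfrac12(\mu\times\mu)(\mathcal C)\le2C_R\int_0^1\bar E(\beta(\tau))\,d\tau\le2C_R\,\eta\to0,$$

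which is a contradiction. Q.E.D.

### 3.3 The estimate and its consequences

**Theorem 2.** *There is a universal constant $C$ with the following property. Let $(M,g,\gamma)$ be an Einstein–Weyl four-manifold in a normal gauge, not necessarily complete. If $\rho$ is an admissible radius at $p$, then*

$$\rho^2|\gamma(p)|^2\le C,\qquad\rho^2S\le C .$$

*Proof.* Suppose that $\rho|\gamma(p)|\to\infty$ along a sequence of examples. Let $N$ be the maximum of $(\rho-d(p,x))|\gamma(x)|$ on $\bar B(p,\rho)$, so that $N\to\infty$. Let it be attained at $q$, and put $s=\rho-d(p,q)$.

The radius $sN^{-1/2}$ is admissible at $q$, and on the corresponding ball

$$|\gamma|\le\frac{|\gamma(q)|}{1-N^{-1/2}} .$$

Multiply $g$ by the constant $\kappa=\max(f(q),|S|)$. The gauge remains normal, $f$ and $S$ are divided by $\kappa$, and the radius of the ball becomes at least $N^{1/2}$. This produces a critical sequence, contrary to Lemma 4. So $\rho|\gamma(p)|\le C_0$ for a universal constant $C_0$.

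Next, take a minimizing geodesic of length $\rho/2$ from $p$. The radius $\rho/2$ is admissible at each of its points, so $|\gamma|\le2C_0/\rho$ along it. Then (8) gives $\rho^2S\le48\pi^2+64C_0$. Q.E.D.

**Theorem 3.** *Let $(M,g,\gamma)$ be a complete Einstein–Weyl four-manifold with constant $S$. If $S=0$, assume that $\gamma$ is co-exact. Then one of the following holds:*

- *$S\le0$, $\gamma=0$ and $g$ is Einstein;*
- *$S>0$, $M$ is compact with finite fundamental group, and $\gamma$ is Killing.*

*Proof.* The gauge is normal by Lemma 1. If $M$ is not compact, every radius is admissible at every point, and Theorem 2 gives $\gamma=0$ and $S\le0$.

If $M$ is compact, the argument is the classical one [6, 7]. By (4), $\operatorname{div}\left(\Theta(\gamma)+\frac12f\gamma\right)=|\Theta|^2$, so $\Theta=0$. Integrating (5) gives $4\int|\nabla\gamma|^2=S\int f$. If $S\le0$, then $\gamma$ is parallel and co-exact, hence zero. If $S>0$, then (1) gives $\mathrm{Ric}\ge\frac14Sg$, so the fundamental group is finite. Q.E.D.

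There is also a version with no gauge condition.

**Corollary 1.** *Let $(M,g,\gamma)$ be a complete Einstein–Weyl four-manifold, in any gauge. Suppose that $|S|\ge b\,(1+d(o,\cdot))^{-2}$ for some point $o$ and some $b>0$. If $S>0$, then $M$ is compact. If $S<0$, then $D$ is the Levi-Civita connection of a complete Einstein metric.*

*Proof.* The metric $|S|g$ is complete, because $\int^\infty dr/(1+r)$ diverges. In that gauge the conformal scalar curvature is $\pm1$, so Theorem 3 applies. Q.E.D.

## 4. Complete Einstein–Weyl structures with Bianchi metrics

Let $(g,\gamma)$ be an Einstein–Weyl Bianchi structure with $g$ complete. Singular orbits are allowed. In class A we assume the gauge $\gamma_0=0$, which is Gauduchon with constant $S$ by Lemma 2. In class B we assume these last two properties. There are three cases.

- **Class B.** Let $K$ be a maximal compact subgroup of $G$. It lies in the kernel of the modular character, which is two-dimensional. If $\dim K=2$, then $K$ would be a compact normal subgroup with abelian quotient, and $G$ would be unimodular. So $G/K\cong\mathbb R^n$ with $n\ge2$.

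  By Abels' theorem [21], a manifold with a proper action of a connected Lie group $G$ is diffeomorphic to the product of $G/K$ with another manifold. Hence $M$ is non-compact and $H^1_c(M;\mathbb R)=0$. Lemma 1 and Theorem 3 give $\gamma=0$.

- **Class A with $S=0$.** The function $f$ is invariant and $\gamma$ is tangent to the orbits, so (5) becomes $\Delta f=2|\nabla\gamma|^2$. If $M/G$ is compact, $f$ attains its maximum. It is then constant, and $\gamma$ is parallel.

  Otherwise $M/G$ is a line or a half-line. Each end is the projection of a minimizing ray orthogonal to the orbits, along which $a=0$ and $\gamma^\perp=\gamma$. Applying (7) to the part $[\ell,2\ell]$ of the ray, we find an orbit there on which $f\le6\pi^2/\ell^2$. The maximum principle extends this bound to the compact interval of $M/G$ cut off by these orbits. Letting $\ell\to\infty$ gives $\gamma=0$.

- **Class A with $S\ne0$.** Suppose $\gamma\not\equiv0$. By Theorem 3, $S>0$, $\gamma$ is Killing, and $M$ is compact with finite fundamental group. The action is proper, so $G$ is compact, and it is either a torus or locally $SU(2)$.

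  The Euler characteristic of $M$ is positive, so a torus acting on $M$ has a fixed point. A three-torus cannot act almost effectively on the tangent space there, since $SO(4)$ has rank two. The type is therefore IX.

  The equation $\Theta=0$ says that the $\gamma^i$ are constant and that every $h(T)$ is invariant under the rotations generated by $\gamma$. In a fixed standard basis of $\mathfrak{su}(2)$ with $e_3$ along $\gamma$, we get
$$g=dT^2+h_1(T)\left[(\sigma^1)^2+(\sigma^2)^2\right]+h_3(T)(\sigma^3)^2,\qquad\gamma=\Gamma\,h_3(T)\,\sigma^3, \tag{16}$$
with $\Gamma$ a non-zero constant. The Einstein–Weyl structures of the form (16) are integrated in [1, §2.4]. They form an explicit four-parameter family, and they are conformally Kähler, locally, on the union of the principal orbits.

The three cases together give:

**Theorem 4.** *Let $(g,\gamma)$ be a complete Einstein–Weyl Bianchi structure of any of the nine types. In class A assume $\gamma_0=0$. In class B assume that the gauge is Gauduchon with constant $S$. Then $\gamma$ is Killing, and one of the following holds:*

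- *$\gamma=0$ and $g$ is Einstein, which is always so in class B;*
- *$S=0$ and $\gamma$ is parallel, so that $g$ is locally conformally Ricci-flat;*
- *$S>0$, $M$ is compact, the type is IX, and the structure belongs to the diagonal, conformally Kähler family (16).*

The structures of the last kind are listed in [2, 9]. In [2], the reduction of complete class A structures to (16) rested on the local theorem of [1]. Theorem 4 proves that reduction, including for the types I and II, and adds class B.

## 5. Concluding remarks

In dimension four, the Killing property of the Weyl form holds on every complete manifold in a normal gauge, whereas Bianchi symmetry alone does not imply it. Theorem 2 also controls incomplete solutions. On a non-compact manifold in a normal gauge, a closed ball about $p$ of radius greater than $\sqrt C/|\gamma(p)|$ is never compact. On a compact manifold with $S>0$, the theorem bounds $\max|\gamma|\cdot\operatorname{diam}M$ in the Gauduchon gauge by a universal constant.

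Two examples show the limits of these results.

- When $S=0$, "co-exact" cannot be replaced by "co-closed". On $\mathbb R^4\setminus\{0\}$, take $V=1+|x|^{-2}$, $g=V\,|dx|^2$ and $\gamma=d\log V$; this is the five-brane metric of [22]. It is complete and Gauduchon, with $S=0$. The form $\gamma$ is closed and has non-constant length, so it is not Killing.

- The exponent 2 in Corollary 1 cannot be increased. Remove a point from a compact example with $S>0$, and let $s$ be the distance to that point. Multiply the metric near the point by $s^{-2\nu}$, with $\nu>1$. The result is complete and non-compact, and $S$ decays like the power $-2\nu/(\nu-1)$ of the new distance.

We have not treated complete Gauduchon gauges with $S=0$ and $\gamma$ not co-exact, apart from those in Theorem 4. Nor have we treated class B structures whose scalar curvature vanishes somewhere but not identically, since these admit no gauge with constant $S$. Our proof gives no numerical value for $C$.

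## 6. Appendix

We prove (10) and (11) by the usual comparison argument for a bounded vector field (compare [13, 14]). Assume $R_k>5R$, and recall that $|\gamma|\le2$ and $S\ge-1$ on $B_{R_k}$.

Let $x\in B_R$, and write the volume element in polar coordinates about $x$ as $J(r,\theta)\,dr\,d\theta$. Before the cut point, put $H=\partial_r\log J$. The Riccati inequality and (6) give

$$\partial_rH+\tfrac13H^2\le\partial_ra+\tfrac14 .$$

Since $2rH-\frac13r^2H^2\le3$, it follows that $\partial_r(r^2H)\le3+r^2\left(\partial_ra+\frac14\right)$. Integrating by parts and using $|a|\le2$, we get

$$H\le\frac3r+4+\frac r{12} .$$

Extend $J$ by zero beyond the cut point. Then

$$J(r,\theta)\le C_R\left(\frac rs\right)^3J(s,\theta)\qquad(0<s\le r\le2R). \tag{17}$$

Integration gives $\operatorname{vol}B(x,r)\le C_R(r/s)^4\operatorname{vol}B(x,s)$. Taking $x=q$ yields the first bound in (10). The inclusion $B_1\subset B(x,2R)$ yields the second.

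For (11) we may assume $\tau\ge\frac12$, by exchanging $x$ and $y$. Fix $x$. In polar coordinates the map $y\mapsto c_{xy}(\tau)$ is $(r,\theta)\mapsto(\tau r,\theta)$. So (17) gives

$$\int_{B_R}\xi(c_{xy}(\tau))\,d\mu(y)\le C_R\,\tau^{-4}\int_{B_{2R}}\xi\,d\mu .$$

Integrating over $x\in B_R$ and using (10) proves (11).

## References

The numbering of statements in [1–3] refers to the arXiv versions.

1. G. Bonneau, *Einstein–Weyl structures and Bianchi metrics*, Class. Quantum Grav. 15 (1998) 2415; gr-qc/9803009.
2. G. Bonneau, *Compact Einstein–Weyl four-dimensional manifolds*, gr-qc/9806037.
3. G. Bonneau, *Cohomogeneity-one Einstein–Weyl structures: a local approach*, gr-qc/9912067.
4. D. M. J. Calderbank and H. Pedersen, *Einstein–Weyl geometry*, in Essays on Einstein Manifolds, International Press, 1999.
5. P. Gauduchon, Math. Ann. 267 (1984) 495.
6. K. P. Tod, J. London Math. Soc. 45 (1992) 341.
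7. H. Pedersen and A. Swann, J. Reine Angew. Math. 441 (1993) 99.
8. P. Gauduchon, J. Reine Angew. Math. 469 (1995) 1.
9. A. B. Madsen, H. Pedersen, Y. S. Poon and A. Swann, Duke Math. J. 88 (1997) 407; corrigendum, ibid. 100 (1999) 167.
10. D. M. J. Calderbank, *The Faraday 2-form in Einstein–Weyl geometry*, Math. Scand. 89 (2001) 97.
11. M. Fernández-López and E. García-Río, *A remark on compact Ricci solitons*, Math. Ann. 340 (2008) 893.
12. J.-Y. Wu, *Myers' type theorem with the Bakry–Émery Ricci tensor*, arXiv:1706.07897.
13. G. Wei and W. Wylie, *Comparison geometry for the Bakry–Emery Ricci tensor*, J. Differential Geom. 83 (2009) 377.
14. Q. S. Zhang and M. Zhu, *New volume comparison results and applications to degeneration of Riemannian metrics*, arXiv:1605.09420.
15. J. Cheeger and T. H. Colding, Ann. of Math. 144 (1996) 189.
16. X. Cabré, Comm. Pure Appl. Math. 50 (1997) 623.
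17. S. Brendle, *Sobolev inequalities in manifolds with nonnegative curvature*, Comm. Pure Appl. Math. 76 (2023) 2192.
18. J. Moser, Comm. Pure Appl. Math. 14 (1961) 577.
19. J. Milnor, Adv. Math. 21 (1976) 293.
20. A. Derdziński, Compositio Math. 49 (1983) 405.
21. H. Abels, *Parallelizability of proper actions, global K-slices and maximal compact subgroups*, Math. Ann. 212 (1974) 1.
22. C. G. Callan, J. A. Harvey and A. Strominger, Nucl. Phys. B 359 (1991) 611.
23. N. J. Hitchin, *Hypercomplex manifolds and the space of framings*, in The Geometric Universe, Oxford University Press, 1998.
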